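\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\gam{\gamma}
\def\Gam{\Gamma}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Positive quasicrystals with discrete support and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lev and Olevskii constructed a non-periodic signed measure on $\R$ which, together with its
Fourier transform, is translation-bounded and carried by a discrete closed set. We show that
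such a measure can be positive and equal to its own Fourier transform. We also construct a
positive one for which no arithmetic progression contains more than two points of the support
or three points of the spectrum. These two numbers are best possible.
\end{abstract}

\maketitle

\section{Introduction}

A Fourier quasicrystal is, loosely speaking, a system of point masses whose Fourier transform
again consists of point masses. We deal with measures on $\R$ of the form
\begin{equation}\label{mes1}
\mu=\sum_{\lam\in\Lam}\mu(\lam)\delta_\lam,\qquad \mu(\lam)\ne0,
\end{equation}
which are temperate distributions and satisfy
\begin{equation}\label{mes2}
\ft\mu=\sum_{s\in S}\ft\mu(s)\delta_s,\qquad \ft\mu(s)\ne0 .
\end{equation}
We refer to $\Lam$ as the support and to $S$ as the spectrum.

The model case is the Dirac comb $\sum_{n\in\Z}\delta_n$, a positive measure which by Poisson's
formula is its own Fourier transform. Finite linear combinations of its dilated, translated and
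modulated copies are called generalized Dirac combs. Lev and Olevskii \cite{LO15} proved that
no other measure on $\R$ has uniformly discrete support and spectrum. Extending Meyer's
cut-and-project method \cite{Mey70}, they then showed that discreteness alone does not force
periodicity.

\begin{thm}[\cite{LO16}]\label{thm0}
There exists a non-zero signed measure $\mu$ satisfying \eqref{mes1} and \eqref{mes2}, with
discrete closed support and spectrum, whose support meets every arithmetic progression in a
finite set. Both $\mu$ and $\ft\mu$ are translation-bounded.
\end{thm}

They left open whether their method can produce a positive measure. For the spectrum they
obtained a weaker form of non-periodicity, namely that finitely many progressions do not cover it.

Other signed examples were found in \cite{Kol16}, \cite{Mey16}, \cite{RV19}, \cite{KNS23},
\cite{MRS26}. They include eigenmeasures of the Fourier transform, and also Meyer's measures
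with rationally independent supports, which however are not translation-bounded.

The first positive examples are due to Kurasov and Sarnak \cite{KS20}. These are sums of unit
masses over a uniformly discrete set which has boundedly many points in each progression.
Measures with unit or integer masses have since been classified, see \cite{OU20}, \cite{ACV24},
\cite{AK26}, \cite{Wei26}. In these examples the good properties of $\mu$ are not shared by
$\ft\mu$. By a theorem of Meyer (see \cite[Section 1]{KS20}), if the masses of $\mu$ take
finitely many values and $\ft\mu$ is translation-bounded, then $\mu$ is a generalized Dirac comb.
So the transforms of the Kurasov--Sarnak measures are not translation-bounded, and consequently
not positive. In the basic example of \cite{KS20} the spectrum also contains a whole progression.

The purpose of this paper is to strengthen Theorem \ref{thm0} on both sides of the Fourier
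transform at once. Our first result concerns positivity.

\begin{thm}\label{thm1}
Let $p,q$ be positive numbers with $pq>1$. There is a non-zero measure $\mu$ satisfying
\eqref{mes1} and \eqref{mes2}, such that
\begin{enumerate}
\item[(i)] $\mu$ and $\ft\mu$ are both positive and translation-bounded;
\item[(ii)] $\Lam$ and $S$ are discrete closed sets, and for some $c>0$
\[
|\lam-\lam'|\ge c(1+|\lam|)^{-p},\qquad |s-s'|\ge c(1+|s|)^{-q}
\]
whenever $\lam\ne\lam'$ belong to $\Lam$ and $s\ne s'$ belong to $S$;
\item[(iii)] both $\Lam$ and $S$ meet every arithmetic progression in a finite set.
\end{enumerate}
If $p=q$, one can have in addition $\ft\mu=\mu$.
\end{thm}

To our knowledge, the only previously known measures with discrete closed support and spectrum
for which $\mu$ and $\ft\mu$ are both positive were generalized Dirac combs.

The second result replaces ``finite'' in Theorem \ref{thm0} by the smallest possible numbers.

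\begin{thm}\label{thm2}
There is a non-zero positive measure $\mu$ satisfying \eqref{mes1} and \eqref{mes2}, such that
\begin{enumerate}
\item[(i)] $\mu$ and $\ft\mu$ are both translation-bounded;
\item[(ii)] $\Lam$ and $S$ are discrete closed sets;
\item[(iii)] every arithmetic progression contains at most two points of $\Lam$ and at most three
points of $S$.
\end{enumerate}
Moreover, given $k$, one can arrange that $\mu$ is even and that any $k$ distinct positive
elements of $\Lam\cup S$ are linearly independent over $\Q$.
\end{thm}

\subsection*{Remarks} \quad

1. In Theorem \ref{thm1} the exponent $p$ may be arbitrarily small, but it cannot be zero.
Indeed, if $\ft\mu$ is positive, $\Lam$ is uniformly discrete and $S$ is discrete and closed,
then $\mu$ is a generalized Dirac comb \cite{LO17}.

2. Neither number in Theorem \ref{thm2}(iii) can be lowered, and one cannot take $k=\infty$.
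See Section \ref{sec:ap}.

3. Each of Theorems \ref{thm1} and \ref{thm2} contains Theorem \ref{thm0}, and neither contains
the other. The first measure is constructed in Sections \ref{sec:zeros}--\ref{sec:proj} and the
second, independently, in Sections \ref{sec:atoms}--\ref{sec:con}. Property (iii) is verified for
both in Section \ref{sec:ap}.

\section{Notation}

A set in $\R$ is discrete and closed if its bounded subsets are finite. It is uniformly discrete
if the distances between its points are bounded away from zero. An arithmetic progression is a
set $a+b\Z$ with $b\ne0$. A set $E$ is symmetric if $E=-E$.

We write $e(t)=e^{2\pi it}$, and for a function on $\R^m$ we put
\[
\ft f(t)=\int_{\R^m} f(x)\,e(-\dotprod{x}{t})\,dx .
\]
The transform extends to temperate distributions by duality. On real, even distributions it is
an involution. The two members of a Fourier pair will be indexed by $j=1,2$, and $j^*=3-j$
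denotes the other index.

A function $f$ on $\R$ is identified with the measure $f\,dx$. For a measure $\nu$ on $\R$ let
\[
\|\nu\|=\sup_{x\in\R}|\nu|([x,x+1]).
\]
The measure is translation-bounded if $\|\nu\|<\infty$. If $\nu$ is positive and $\ft\nu$ is a
translation-bounded measure, then
\begin{equation}\label{tb}
\|\nu\|\le C\|\ft\nu\|
\end{equation}
with an absolute constant $C$. To see this, test $\nu$ on the translates of a Schwartz function
that majorizes the indicator of $[0,1]$.

The letters $c,C$ stand for positive constants which may change from line to line.

\section{Positive functions with prescribed zeros}\label{sec:zeros}

\subsection{}
Kulikov, Nazarov and Sodin \cite{KNS23}, and Adve \cite{Adv23} in several dimensions, showed that
a non-zero function and its Fourier transform can vanish on two given sets if these are sparse
enough. We need a version in which both functions are non-negative. The condition on the
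exponents below comes from those works, and so does the idea of correcting the function and its
transform in turn. To keep positivity we start from functions with only polynomial decay, and
subtract bumps which touch them from below.

\begin{lem}\label{lem:zeros}
Let $\alpha_1,\alpha_2>0$ and $\alpha_1\alpha_2<1$. Let $Z_1,Z_2\subset\R^m$ be symmetric sets
such that, for some $0<c_0\le1$,
\begin{equation}\label{sep}
|z-z'|\ge c_0(1+|z|)^{-\alpha_j}\qquad(z,z'\in Z_j,\ z\ne z').
\end{equation}
Then there are a number $h$ and even, continuous, non-negative functions $\varphi_1,\varphi_2$ on
$\R^m$ such that $\ft\varphi_1=\varphi_2$ and
\[
\varphi_j(0)>0,\qquad \varphi_j(y)\le C(1+|y|)^{-m-2},\qquad
\varphi_j(z)=0\quad(z\in Z_j,\ |z|>h).
\]
\end{lem}

The proof occupies the rest of this section. The constants in it do not depend on $h$.

\subsection{}
Since $\alpha_1\alpha_2<1$, we can choose positive $\beta_1,\beta_2$ with
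\begin{equation}\label{beta}
\beta_j>\alpha_j\beta_{j^*}+m+2\qquad(j=1,2).
\end{equation}
Let $w_j(y)=(1+|y|^2)^{-\beta_j/2}$. Denote by $X_j$ the Banach space of real, even $C^2$
functions with finite norm
\[
\|u\|_{X_j}=\max_{|a|\le2}\ \sup_{y}\frac{|\partial^a u(y)|}{w_j(y)} .
\]
Clearly $w_j\in X_j$. Up to a positive factor, $w_j(y)$ equals
$\int_0^\infty e^{-s|y|^2}e^{-s}s^{\beta_j/2-1}\,ds$. It is thus a mixture of Gaussians, so
$\ft w_j>0$. For $|a|\le2$ the function $y^aw_j$ and all its derivatives are integrable. Hence
$\ft w_j$ is of class $C^2$ and decays, with its derivatives up to order two, faster than any
power. It follows that the functions $u_j=w_j+\ft w_{j^*}$ satisfy
\[
u_j\in X_j,\qquad u_j\ge w_j,\qquad \ft u_1=u_2 .
\]

\subsection{}
Let $b(y)=\exp\big(-|y|^2/(1-|y|^2)\big)$ for $|y|<1$, and $b(y)=0$ otherwise. This is a smooth
function with $b(0)=1$ and
\begin{equation}\label{bump}
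0\le b(y)\le1-|y|^2\qquad(|y|\le1).
\end{equation}
For $z\in Z_j$ put $r_z=\frac13c_0(1+|z|)^{-\alpha_j}$. By \eqref{sep} the balls $B(z,r_z)$,
$z\in Z_j$, are disjoint. Given $h>2$ and $u\in X_j$, define
\[
(T_ju)(y)=\sum_{z\in Z_j,\ |z|>h}\big(u(z)+\dotprod{\nabla u(z)}{y-z}\big)\,
b\Big(\frac{y-z}{r_z}\Big).
\]
The function $T_ju$ is real, even and continuous, and $|T_ju|\le C\|u\|_{X_j}w_j$.

We claim that the operator $U_j:u\mapsto\ft{T_ju}$ maps $X_j$ into $X_{j^*}$, and that its norm
tends to zero as $h\to\infty$.

Indeed, let $\|u\|_{X_j}\le1$, and let $g_z$ be the term of $T_ju$ that corresponds to $z$. For
$|a|\le2$ we can write $y^ag_z(y)=G((y-z)/r_z)$, where $G$ is supported in the unit ball and its
derivatives of any fixed order are bounded by $C|z|^{2-\beta_j}$. Therefore
\[
|\partial^a\ft g_z(t)|\le C|z|^{2-\beta_j}\,r_z^m\,(1+r_z|t|)^{-\beta_{j^*}}
\le C|z|^{2-\beta_j+\alpha_j\beta_{j^*}}\,r_z^m\,w_{j^*}(t),
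\]
where we used $1+r_z|t|\ge r_z(1+|t|)$. As the balls are disjoint, summation over $z$ gives
\[
\|U_ju\|_{X_{j^*}}\le C\int_{|y|>h-1}|y|^{2-\beta_j+\alpha_j\beta_{j^*}}\,dy .
\]
The claim now follows from \eqref{beta}.

\subsection{}
For large $h$, the system
\[
\psi_1+U_2\psi_2=u_1,\qquad \psi_2+U_1\psi_1=u_2
\]
is solved in $X_1\times X_2$ by a Neumann series, and $\|\psi_j-u_j\|_{X_j}\le\frac12$. In
particular $\psi_j\ge w_j/2$ and $\|\psi_j\|_{X_j}\le C$. We set
\[
\varphi_j=\psi_j-T_j\psi_j .
\]
Then $|\varphi_j|\le Cw_j$, $\varphi_j(0)=\psi_j(0)>0$, and $\varphi_j(z)=0$ for $z\in Z_j$,
$|z|>h$. Also
\[
\ft\varphi_1=(u_2-T_2\psi_2)-U_1\psi_1=\psi_2-T_2\psi_2=\varphi_2 .
\]

It remains to check positivity. Outside the balls $B(z,r_z)$ with $z\in Z_j$, $|z|>h$, we have
$\varphi_j=\psi_j>0$. Let $y$ lie in one of these balls, and let $\ell$ be the first order Taylor
polynomial of $\psi_j$ at $z$. The radii $r_z$ tend to zero uniformly as $h\to\infty$, so for
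large $h$
\[
|\psi_j(y)-\ell(y)|\le Cw_j(z)|y-z|^2,\qquad
\ell(y)\ge\big(\tfrac12-Cr_z\big)w_j(z)\ge\tfrac14w_j(z).
\]
Using \eqref{bump} we obtain
\[
\varphi_j(y)=\psi_j(y)-\ell(y)+\ell(y)\Big(1-b\Big(\frac{y-z}{r_z}\Big)\Big)
\ge w_j(z)\,|y-z|^2\Big(\frac1{4r_z^2}-C\Big).
\]
This is non-negative once $h$ is large enough, and Lemma \ref{lem:zeros} is proved.

\section{The projection method}\label{sec:proj}

\subsection{}
As in \cite{LO16}, we project a weighted lattice to the line, and use the zeros of the weight to
make the result discrete. The lattice in \cite{LO16} is planar. We take a lattice in
$\R\times\R^m$ with $m$ large, since this will let us exclude progressions from $\Lam$ and $S$
simultaneously. It is provided by the classical construction of badly approximable vectors.

\begin{lem}\label{lem:lattice}
For every $m\ge1$ there is a lattice $\Gam\subset\R\times\R^m$, which is the image of $\Z^{m+1}$
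under an orthogonal map, such that every non-zero $\gam=(x,y)\in\Gam$ satisfies
\begin{equation}\label{dioph}
|x|\,|\gam|^m\ge c,\qquad |y|^m\,|\gam|\ge c .
\end{equation}
\end{lem}

\begin{proof}
The number $\theta=2^{1/(m+1)}$ is an algebraic integer of degree $m+1$. Its conjugates are
$\zeta\theta$, where $\zeta^{m+1}=1$. Let $\Gam$ be $\Z^{m+1}$ written in orthonormal coordinates
$(x,y)$, with the $x$-axis in the direction of $\omega=(1,\theta,\dots,\theta^m)$. For a non-zero
integer vector $\gam=(n_0,\dots,n_m)$ consider
\[
\xi=\sum_{i=0}^m n_i\theta^i=|\omega|\,x,\qquad \xi'=\sum_{i=0}^m n_i\theta^{m-i}.
\]
Both are non-zero algebraic integers, so their norms have modulus at least $1$.

The conjugates of $\xi$ are $O(|\gam|)$, which gives the first inequality. For $\zeta\ne1$, the
conjugate $\sum n_i(\zeta\theta)^{m-i}$ of $\xi'$ is a linear form in $\gam$. This form vanishes
at $\omega$, hence it is $O(|y|)$. Since $\xi'=O(|\gam|)$, the second inequality follows.
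\end{proof}

\subsection{}
We now construct the measure of Theorem \ref{thm1}. Write $p_1=p$, $p_2=q$, fix an integer
$m>\max(p,q)$, and take $\Gam$ from Lemma \ref{lem:lattice}. Define the symmetric sets
\[
Z_j=\{y:\ (x,y)\in\Gam,\ |x|\le|y|^{m/p_j}\}.
\]
Suppose that $z\ne z'$ are in $Z_j$ and $|z-z'|\le1$. The difference $\gam$ of the corresponding
lattice points satisfies $|\gam|\le3(1+|z|)^{m/p_j}$. So the second inequality in \eqref{dioph}
yields \eqref{sep} with $\alpha_j=1/p_j$. As $pq>1$, Lemma \ref{lem:zeros} applies, and gives $h$,
$\varphi_1$ and $\varphi_2$. If $p=q$ then $Z_1=Z_2$, and in this case we replace both functions
by $\varphi_1+\varphi_2$.

Consider the positive measures
\[
\mu_j=\sum_{(x,y)\in\Gam}\varphi_j(y)\,\delta_x\qquad(j=1,2).
\]
They are non-zero because $\varphi_j(0)>0$. They are translation-bounded by the decay of
$\varphi_j$, since each unit cube contains boundedly many points of $\Gam$.

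Let $f$ be a Schwartz function on $\R$. The function $\ft f(x)\varphi_1(y)$ on $\R^{m+1}$ has
Fourier transform $f(-x)\varphi_2(y)$. Both are continuous and $O(|(x,y)|^{-m-2})$, so Poisson's
formula is valid for them. The lattice $\Gam$ is self-dual, symmetric and of determinant $1$, hence
\[
\sum_{(x,y)\in\Gam}\ft f(x)\varphi_1(y)=\sum_{(x,y)\in\Gam}f(x)\varphi_2(y).
\]
Thus $\mu:=\mu_1$ has Fourier transform $\mu_2$. This proves Theorem \ref{thm1}(i), and shows
that $\ft\mu=\mu$ when $p=q$.

\subsection{}
If $(x,y)\in\Gam$ and $\varphi_j(y)\ne0$, then either $|y|\le h$ or $y\notin Z_j$. In both cases
\begin{equation}\label{region}
|y|\le h+|x|^{p_j/m}.
\end{equation}
Let $x\ne x'$ be atoms of $\mu_j$ with $|x-x'|\le1$. By \eqref{region}, the difference $\gam$ of
the corresponding lattice points satisfies $|\gam|\le C(1+|x|)^{p_j/m}$. The first inequality in
\eqref{dioph} gives $|x-x'|\ge c(1+|x|)^{-p_j}$. This proves Theorem \ref{thm1}(ii).

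\section{Approximation by atoms in general position}\label{sec:atoms}

We turn to Theorem \ref{thm2}. Fix $k\ge3$. A symmetric set in $\R$ will be called
\emph{$k$-independent} if any $k$ or fewer of its positive elements are linearly independent over
$\Q$. In this section we replace a density by atoms on a $k$-independent set, while keeping
control of the Fourier transform on the whole line.

\subsection{}
We use the normalized Fej\'er kernel
\[
\Phi_N(u)=\Big(\frac{\sin\pi Nu}{N\sin\pi u}\Big)^2=\sum_{|n|<N}\frac{N-|n|}{N^2}\,e(nu).
\]
Its coefficients form a probability distribution on $\Z$, and none exceeds $1/N$. We have
\begin{equation}\label{fejer}
0\le\Phi_N\le1,\qquad \Phi_N(u)\,|1-e(u)|\le 2/N .
\end{equation}
The next lemma is a standard application of random sampling.

\begin{lem}\label{lem:random}
Given $r\ge1$ and $\delta>0$, there are integers $N,K$ and vectors $n_{il}\in\Z^k$
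$(1\le i\le r,\ 1\le l\le K)$, any $k$ or fewer of which are linearly independent, such that
\begin{equation}\label{cloud}
\Big|\frac1K\sum_{l=1}^Ke(\dotprod{n_{il}}{u})-\prod_{a=1}^k\Phi_N(u_a)\Big|\le\delta
\qquad(u\in\R^k,\ 1\le i\le r).
\end{equation}
\end{lem}

\begin{proof}
Let $N\to\infty$ and $K=\lceil\log^2N\rceil$. Choose all the coordinates of all the vectors
independently, according to the distribution above. On a hyperplane one coordinate is determined
by the others. So a given vector lies in the span of $k-1$ or fewer given other ones with
probability at most $1/N$. The independence condition therefore fails with probability at most
$k(rK)^k/N$, which tends to zero.

For fixed $u$, the product in \eqref{cloud} is the expectation of each term of the sum. By
Hoeffding's inequality \cite{Hoe63}, the left side exceeds $\delta/2$ with probability at most
$4\exp(-c\delta^2K)$. This left side is $\Z^k$-periodic in $u$ and has Lipschitz constant $O(N)$.
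It is thus enough to bound it by $\delta/2$ on a net of $O(N^k)$ points. The probability that
this fails for some $i$ also tends to zero.
\end{proof}

\subsection{}
Here is the approximation result that we need.

\begin{lem}\label{lem:atoms}
Let $E$ be a finite $k$-independent set, and let $R\ge0$. Let $\sigma=A+F$, where $A$ is a real,
even measure carried by $E$, and $F$ is a real, even, bounded function of compact support which
vanishes a.e.\ on $[-R,R]$. Then for any $\delta,L>0$ there is a real, even measure $D$, carried
by a finite subset of $\{|x|>R\}$, such that
\begin{enumerate}
\item[(a)] $E\cup\supp D$ is $k$-independent, and $D\ge0$ if $F\ge0$;
\item[(b)] $|D|(I)\le\int_I|F|+\delta$ for every interval $I$;
\item[(c)] $|\ft D-\ft F|\le\delta$ on $[-L,L]$;
\item[(d)] $\inf(\ft A+\ft D)\ge\inf\ft\sigma-\delta$ and $\|\ft A+\ft D\|\le\|\ft\sigma\|+\delta$.
\end{enumerate}
\end{lem}

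\begin{proof}
We may assume $\delta<1$, and it suffices to obtain errors $C\delta$, with $C$ depending only on
$\sigma$. Approximating $F$ in $L^1$, we may also assume that $F$ is smooth and has compact
support in $\{|x|>R\}$.

By Dirichlet's theorem there is a sequence of integers $M\to\infty$ along which
$\dist(M\lam,\Z)\to0$ for all $\lam\in E$. The symbol $o(1)$ refers to this sequence. Note that
$\ft\sigma(t+M)\to\ft A(t)$ locally uniformly, whence
\begin{equation}\label{goodA}
\inf\ft A\ge\inf\ft\sigma,\qquad\|\ft A\|\le\|\ft\sigma\| .
\end{equation}
In particular, if $F=0$ we can take $D=0$. Assume that $F\ne0$.

\emph{Step 1: passing to a lattice.}
Let $\lam-\xi_\lam$ be the point of $M^{-1}\Z$ nearest to $\lam\in E$, so that
$\xi_\lam=o(1/M)$. Put
\[
A_0=\sum_{\lam\in E}A(\lam)\delta_{\lam-\xi_\lam},\qquad
D_0=\frac1M\sum_{n\in\Z}F(n/M)\delta_{n/M},\qquad \sigma_0=A_0+D_0 .
\]
We have $\ft D_0(t)=\sum_{n}\ft F(t-nM)$, and $\ft F$ is a Schwartz function. So both
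$\ft D_0-\ft F$ and $\ft A_0-\ft A$ are $o(1)$ uniformly for $|t|\le M/2+1$. Since $\ft\sigma_0$
is $M$-periodic, this implies
\begin{equation}\label{good0}
\inf\ft\sigma_0\ge\inf\ft\sigma-o(1),\qquad\|\ft\sigma_0\|\le\|\ft\sigma\|+o(1).
\end{equation}

\emph{Step 2: damping.}
We are not allowed to move the atoms of $A$. Instead we suppress $\ft D_0$ wherever $\ft A_0$ is
far from $\ft A$. Fix an integer $N_0>2|A|(\R)/\delta$, independent of $M$. Let $P$ be the even,
finitely supported probability measure with
\[
\ft P(t)=\prod_{\lam\in E}\Phi_{N_0}(\xi_\lam t).
\]
Its atoms lie within $o(1)$ of the origin, and by \eqref{fejer}
\begin{equation}\label{damp}
\ft P(t)\,|\ft A(t)-\ft A_0(t)|\le\delta\qquad(t\in\R).
\end{equation}
For large $M$ we can write
\[
D_0*P=\sum_{i=1}^r c_i(\delta_{x_i}+\delta_{-x_i}),\qquad x_i>R,\qquad\sum|c_i|\le C .
\]

\emph{Step 3: general position.}
Apply Lemma \ref{lem:random} with these $r$ and $\delta$. Let $V$ be the rational span of $E$ and
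the points $x_i$. Choose $\tau\in\R^k$ whose coordinates are linearly independent over $\Q$ modulo
$V$, and which is so small that $N|\tau|<1/M$ and $|\dotprod{n_{il}}{\tau}|<1/M$ for all $i,l$.
Define
\[
x_{il}=x_i+\dotprod{n_{il}}{\tau},\qquad
D=\sum_{i=1}^r\sum_{l=1}^K\frac{c_i}{K}\,(\delta_{x_{il}}+\delta_{-x_{il}}).
\]
The measure $D$ arises from $D_0$ by splitting the atoms and moving the pieces a distance $o(1)$.
So for large $M$ we have $x_{il}>R$, condition (b) holds, and $D\ge0$ if $F\ge0$.

Consider a rational linear relation among at most $k$ positive elements of $E\cup\supp D$.
Reducing it modulo $V$, we get a relation among the vectors $n_{il}$ involved. Hence the
coefficients of the points $x_{il}$ vanish. The other coefficients vanish since $E$ is
$k$-independent. This proves (a).

Finally let $\Theta(t)=\ft P(t)\prod_{a=1}^k\Phi_N(\tau_at)$. This is the transform of a
probability measure carried within $o(1)$ of the origin, and
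\[
0\le\Theta\le1,\qquad\Theta(0)=1,\qquad\sup|\Theta'|=o(1).
\]
By \eqref{cloud} we have $|\ft D-\Theta\ft D_0|\le C\delta$ on $\R$. This gives (c), and together
with \eqref{damp} it shows that
\[
\big|\ft A+\ft D-\big((1-\Theta)\ft A+\Theta\,\ft\sigma_0\big)\big|\le C\delta
\quad\text{on }\R .
\]
Thus $\ft A+\ft D$ is close to a convex combination of $\ft A$ and $\ft\sigma_0$. These two
functions are bounded by $C$, and the coefficients vary by $o(1)$ on any unit interval. So (d)
follows from \eqref{goodA} and \eqref{good0}.
\end{proof}

\section{The construction}\label{sec:con}

\subsection{}
The measure of Theorem \ref{thm2} will be obtained from Lebesgue measure, by turning the
absolutely continuous parts of the measure and of its transform into atoms on larger and larger
intervals. The errors made along the way are removed by the following classical fact
(cf.\ \cite{AB77}).

\begin{lem}\label{lem:corr}
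Let $J$ be a bounded symmetric interval, and let $u_1,u_2$ be real, even, bounded functions on
$J$. Then there are real, even functions $H_1,H_2\in L^2(\R)$, tending to zero at infinity, such
that $\ft H_1=H_2$, $H_j=u_j$ on $J$, and
\[
\sup|H_j|\le C_J\max(\sup|u_1|,\sup|u_2|).
\]
Here $C_J$ depends only on $J$.
\end{lem}

\begin{proof}
The operator $v\mapsto\ft v|_J$ on the real, even functions in $L^2(J)$ is compact, so it attains
its norm. The norm is less than $1$, because $v$ and $\ft v$ cannot both have compact support
unless $v=0$. Hence the system $v_j+\ft v_{j^*}=u_j$ on $J$ $(j=1,2)$ has a solution in $L^2(J)$
which depends boundedly on $u_1,u_2$. Put $H_j=v_j+\ft v_{j^*}$. Outside $J$ this function equals
$\ft v_{j^*}$, which is bounded by $\|v_{j^*}\|_{L^1}$ and tends to zero.
\end{proof}

\subsection{}
Let $R\ge0$. A pair of real, even measures $\mu_1$ and $\mu_2=\ft\mu_1$ will be called
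\emph{$R$-admissible} if $\mu_j=A_j+f_j$, where
\begin{enumerate}
\item[(A)] $A_1,A_2$ are finitely supported, the union of their supports is $k$-independent, and
$A_1$ has no atom at $0$;
\item[(B)] $f_1,f_2$ are bounded functions which vanish a.e.\ on $[-R,R]$;
\item[(C)] $A_1\ge0$, $f_1\ge0$, and $\liminf_{|x|\to\infty}f_1(x)>0$;
\item[(D)] $\|\mu_2\|<2$.
\end{enumerate}
For example, the pair $\mu_1=dx$, $\mu_2=\delta_0$ is $0$-admissible.

\begin{lem}\label{lem:step}
For every $R$-admissible pair $(\mu_1,\mu_2)$ there is an $(R+1)$-admissible pair
$(\mu_1',\mu_2')$ such that
\begin{equation}\label{keep}
\mu_1'=\mu_1\quad\text{and}\quad\mu_2'=\chi\mu_2\quad\text{on }[-R,R],
\end{equation}
where $\chi$ is a function with $0\le\chi\le1$ and $\chi(0)=1$.
\end{lem}

\begin{proof}
Write $B=\|\mu_2\|$, and fix $\eps>0$ with $B+5\eps<2$.

\emph{Step 1: two cut-offs.}
Choose an even function $\kappa\in C_c^\infty(\R)$ with
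\[
0\le\kappa\le1,\qquad\kappa=1\ \text{ on }[-R-1,R+1]\cup\supp A_1,\qquad
\|\ft\kappa\|_{L^1}\le1+\eps .
\]
One can take a smoothed version of the trapezoid
$(2\ell)^{-1}\mathbf 1_{[-\ell,\ell]}*\mathbf 1_{[-\ell-s,\ell+s]}$. It equals $1$ on $[-s,s]$,
and by the Cauchy--Schwarz inequality its transform has $L^1$ norm at most $(1+s/\ell)^{1/2}$.
By (C) we can then fix $a>0$ and an interval $J=[-Q,Q]$ containing $\supp\kappa$, such that
$f_1(x)\ge a$ for $|x|\ge Q-1$.

Let $\chi_0\in C_c^\infty(\R)$ be even, with $0\le\chi_0\le1$, $\chi_0(0)=1$ and $\ft\chi_0>0$
everywhere. For instance, multiply the convolution square of an even non-negative bump by a
Gaussian, and normalize. Put $\chi(t)=\chi_0(t/T)$ with $T$ large, and define
\[
\sigma_1=\kappa\mu_1=A_1+\kappa f_1,\qquad\sigma_2=\chi\mu_2=\chi A_2+\chi f_2,
\]
\[
g_1=(1-\kappa)\,\ft\sigma_2,\qquad g_2=\ft\kappa*\big((1-\chi)\mu_2\big).
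\]
We have $g_1=\ft\sigma_2-\kappa\ft\sigma_2$ and $g_2=\ft\sigma_1-\ft\kappa*\sigma_2$. Hence the
transform of $\sigma_1+g_1$ is $\sigma_2+g_2$, and $g_j-\ft\sigma_{j^*}$ is a Schwartz function.
Since $\ft\sigma_1=\ft\kappa*\mu_2$,
\begin{equation}\label{n1}
\|\ft\sigma_1\|\le(1+\eps)B\le B+2\eps .
\end{equation}

The function $\ft\sigma_2=\ft\chi*\mu_1$ is continuous and strictly positive. For large $T$ the
probability density $\ft\chi$ has at least half of its mass in $[-1,1]$, and then
$\ft\sigma_2\ge a/2$ outside $J$. In particular
\[
\eta:=\inf\ft\sigma_2>0 .
\]
Also $g_1\ge0$ everywhere, $g_1=0$ on $[-R-1,R+1]$, and $g_1\ge a/2$ outside $J$.

Next we use the estimate $|\chi'|\le C/T$. It shows that $g_2\to0$ uniformly on $J$ as
$T\to\infty$. For $I=[x,x+1]$ it also gives
\[
|\sigma_2|(I)\le B\Big(\chi(x)+\frac CT\Big),\qquad
\int_I|g_2|\le B\int_\R|\ft\kappa(s)|\Big(1-\chi(x)+\frac{C(1+|s|)}T\Big)ds .
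\]
So for large $T$ we have $|\sigma_2|(I)+\int_I|g_2|\le B+3\eps$, uniformly in $x$.

\emph{Step 2: the first correction.}
Apply Lemma \ref{lem:corr} with $u_1=0$ and $u_2=g_2|_J$, and put $G_j=g_j-H_j$. As $J$ does not
depend on $T$, we can now fix $T$ so large that also $|H_j|\le\min(\eps,a/4)$. The transform of
$\sigma_1+G_1$ is $\sigma_2+G_2$, and $G_j-\ft\sigma_{j^*}$ tends to zero at infinity. Moreover
\begin{equation}\label{G}
G_1=g_1\ \text{ and }\ G_2=0\ \text{ on }J,\qquad G_1\ge a/4\ \text{ outside }J,
\end{equation}
and for every unit interval $I$,
\begin{equation}\label{n2}
|\sigma_2|(I)+\int_I|G_2|\le B+4\eps .
\end{equation}

\emph{Step 3: new atoms and the second correction.}
Choose $\delta>0$ with
\[
(C_J+2)\,\delta<\min(\eps,\ a/8,\ \eta/2).
\]
Then choose $L$ such that $J$ and $\supp\chi$ lie in $(-L+1,L-1)$, and
$|G_j-\ft\sigma_{j^*}|\le\delta$ for $|x|\ge L-1$.

Apply Lemma \ref{lem:atoms} to $\sigma_1$, with $E=\supp A_1\cup\supp A_2$, to obtain a measure
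$D_1\ge0$. Then apply it to $\sigma_2$, with $E\cup\supp D_1$ in place of $E$, to obtain $D_2$.
The measures
\[
A_1'=A_1+D_1\ge0,\qquad A_2'=\chi A_2+D_2
\]
satisfy (A). The functions $\Delta_j=\ft{A'_{j^*}}-\ft\sigma_{j^*}$ are bounded, and
$|\Delta_j|\le\delta$ on $[-L,L]$. Lemma \ref{lem:corr} gives a Fourier pair
$\widetilde H_1,\widetilde H_2$ with $\widetilde H_j=\Delta_j$ on $J$ and
$|\widetilde H_j|\le C_J\delta$ on $\R$. We define
\[
f_j'=G_j+\Delta_j-\widetilde H_j,\qquad\mu_j'=A_j'+f_j' .
\]
Writing $\mu_j'=(\sigma_j+G_j)+(A_j'-\sigma_j)+\Delta_j-\widetilde H_j$, we see that $\mu_2'$ is
the transform of $\mu_1'$.

\emph{Step 4: verification.}
On $J$ we have $f_j'=G_j$. By \eqref{G}, condition (B) holds with $R+1$ in place of $R$, and
$f_1'\ge0$ on $J$. Since $D_1,D_2$ have no atoms in $[-R,R]$, we also get \eqref{keep}. Further,
\begin{align}
|f_j'(x)-G_j(x)|&\le(C_J+1)\delta\qquad(|x|\le L),\label{near}\\
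|f_j'(x)-\ft{A'_{j^*}}(x)|&\le(C_J+1)\delta\qquad(|x|\ge L-1).\label{far}
\end{align}
By \eqref{G} and \eqref{near}, $f_1'\ge a/8$ on $[-L,L]\setminus J$. By \eqref{far} and Lemma
\ref{lem:atoms}(d), $f_1'\ge\eta-(C_J+2)\delta\ge\eta/2$ outside $[-L,L]$. This proves (C).

Finally let $I$ be a unit interval. Lemma \ref{lem:atoms}(b) gives
$|A_2'|(I)\le|\sigma_2|(I)+\delta$. If $I\subset[-L,L]$, then \eqref{n2} and \eqref{near} imply
$|\mu_2'|(I)\le B+5\eps$. Otherwise $I$ lies in $\{|x|\ge L-1\}$, where $\sigma_2$ vanishes. Then
\eqref{far}, Lemma \ref{lem:atoms}(d) and \eqref{n1} yield
\[
|\mu_2'|(I)\le\delta+\|\ft\sigma_1\|+(C_J+2)\delta\le B+4\eps .
\]
So (D) holds as well.
\end{proof}

\subsection{}
Start from the pair $(dx,\delta_0)$ and apply Lemma \ref{lem:step} repeatedly. This gives
$n$-admissible pairs $(\mu_1^{(n)},\mu_2^{(n)})$ for $n=0,1,2,\dots$

On $[-n,n]$ the two measures of stage $n$ have finite support. By \eqref{keep}, the later stages
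do not change the first one there, and multiply each atom of the second one by factors from
$[0,1]$. Hence both sequences converge in total variation on every bounded interval. The limits
are carried by discrete closed sets $\Lam$ and $S$, whose points in $[-n,n]$ are atoms of stage $n$.

By (D) and \eqref{tb}, the norms $\|\mu_j^{(n)}\|$ are uniformly bounded. So the limits are
translation-bounded, and the convergence also holds in the sense of temperate distributions. The
limits are therefore a positive, even measure $\mu$ and its transform $\ft\mu$. The atom of
$\ft\mu$ at the origin has mass $1$, so $\mu\ne0$.

By (A), the set $\Lam\cup S$ is $k$-independent and $0\notin\Lam$. We have proved all the
assertions of Theorem \ref{thm2} except (iii).

\section{Arithmetic progressions}\label{sec:ap}

\subsection{}
We first finish the proof of Theorem \ref{thm1}. As observed in \cite{LO16}, the points of a
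progression lift to collinear points of the lattice.

Suppose that a progression contains two atoms $x_0\ne x_1$ of the measure $\mu_j$ from Section
\ref{sec:proj}, and let $(x_0,y_0)$, $(x_1,y_1)$ be the corresponding points of $\Gam$. Any atom
in this progression has the form $x=x_0+t(x_1-x_0)$ with $t\in\Q$. By \eqref{dioph} the first
coordinate is injective on $\Gam$, and hence on its rational span. So the lattice point above $x$
has second coordinate $y_0+t(y_1-y_0)$. Now \eqref{region} gives
\[
|y_0+t(y_1-y_0)|\le h+|x_0+t(x_1-x_0)|^{p_j/m}.
\]
Here $y_1\ne y_0$ by \eqref{dioph}, and $p_j/m<1$. Thus $t$ is bounded, and the progression
contains only finitely many atoms. Theorem \ref{thm1} is proved.

\subsection{}
For Theorem \ref{thm2}(iii), it is enough to show that a $3$-independent set has at most two
non-zero points in any progression.

Three distinct points of a progression satisfy a relation $n_1x_1+n_2x_2+n_3x_3=0$ with non-zero
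integer coefficients. Suppose that they are non-zero points of our set. If the numbers $|x_i|$ are
distinct, this contradicts $3$-independence. Otherwise we may assume that $x_2=-x_1$. Then
$(n_1-n_2)x_1+n_3x_3=0$ with $|x_3|\ne|x_1|$, again a contradiction. Since $0\notin\Lam$, this
completes the proof of Theorem \ref{thm2}.

\subsection{}
Let us see why Theorem \ref{thm2} is sharp. Any two points of $\Lam$ lie in a progression. If
$\mu$ is positive and non-zero, then $\ft\mu$ cannot vanish near the origin, as one sees by
testing $\mu$ on non-negative functions with small spectrum. Hence $0\in S$. Also $S$ is
symmetric and $S\ne\{0\}$, so it contains three points $-s,0,s$.

Translation-boundedness also rules out complete independence, as Meyer noticed
\cite[Lemma 5]{Mey16}. Here is a proof in our setting. Let $\mu$ be real and even, let $\mu$ and
$\ft\mu$ be translation-bounded, and suppose that all the positive elements of $S$ are linearly
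independent over $\Q$. For a real smooth function $f$ supported in a unit interval $I$,
Kronecker's theorem gives
\[
\sum_{s\in S}|\ft\mu(s)\ft f(s)|=\sup|\mu*f|\le\|\mu\|\sup|f| .
\]
So the finite sums $\sum\pm\ft\mu(s)e(-sx)$ are bounded in $L^1(I)$. In a Banach space which
contains no copy of $c_0$, such as $L^1(I)$, a series with this property converges \cite{BP58}.
Hence $\mu$ is absolutely continuous, and so $\mu=0$. The same argument applies to $\Lam$.

\section{Remarks}

\subsection{}
Taking the product $\mu\times\dots\times\mu$, one obtains examples in $\R^n$. Theorem \ref{thm1}
gives a positive measure equal to its Fourier transform, whose support is discrete and closed and
meets every progression in a finite set. Theorem \ref{thm2} with $k=n+2$ gives a positive measure
whose support and spectrum each have at most $(2n+3)^n$ points in any translate of a lattice.
Indeed, each coordinate projection of such a translate spans a rational space of dimension at
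most $n+1$.

\subsection{}
In Theorem \ref{thm1} the support generates a group of finite rank, whereas the proof of Theorem
\ref{thm2} introduces new generators at every stage. The first feature is forced by positivity.

\begin{prop}\label{prop:fg}
Let $\mu$ satisfy \eqref{mes1} and \eqref{mes2} with $\Lam$ and $S$ discrete and closed. If $\mu$
and $\ft\mu$ are positive, then $\Lam\cup S$ lies in a finitely generated subgroup of $\R$.
\end{prop}

Finite generation of the spectrum is proved in \cite{AK26} for uniformly discrete supports, and
in \cite{Wei26} for positive integer masses. Our use of Kronecker's theorem is similar to that
in \cite{AK26}.

\begin{proof}
The measure $\mu$ is even. It is translation-bounded, as one sees by testing it on translates of
a non-negative function with compact spectrum. Let $\psi(t)=|t|^3b(t)$, where $b\ge0$ is an even
smooth bump which equals $1$ near the origin and vanishes on $S\setminus\{0\}$. Then
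$\psi^{(4)}-12\delta_0$ is smooth and compactly supported, so $(2\pi x)^4\ft\psi(x)\to12$ as
$|x|\to\infty$. Thus $\ft\psi\in L^1(\mu)$, and $\ft\psi>0$ outside some interval $[-R,R]$.
The function
\[
(\psi*\ft\mu)(t)=\sum_{\lam\in\Lam}\mu(\lam)\ft\psi(\lam)\cos2\pi\lam t
\]
is non-negative and vanishes at $t=0$. By Kronecker's theorem, any character $\chi$ of the
discrete group $\R$ can be approximated on finite sets by characters $\lam\mapsto e(\lam t)$.
Therefore
\[
\sum_{\lam\in\Lam}\mu(\lam)\ft\psi(\lam)\big(1-\operatorname{Re}\chi(\lam)\big)\le0 .
\]
Let $H$ be the group generated by $\Lam\cap[-R,R]$. If $\chi=1$ on $H$, then all the terms are
non-negative, so $\chi=1$ on $\Lam$. Since characters separate the points of $\R/H$, we get
$\Lam\subset H$. The same reasoning applies to $S$.
\end{proof}

\subsection{}
We do not know whether the two theorems can be combined, that is, whether $\ft\mu$ can be positive
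in Theorem \ref{thm2}. By Proposition \ref{prop:fg}, such an example would have to live in a group
of finite rank. The measures of Section \ref{sec:proj} do not provide one: as $\varphi_1>0$ near
the origin, their supports contain arbitrarily long finite progressions. We also do not know
whether Theorem \ref{thm1} holds for some positive $p,q$ with $pq\le1$.

\begin{thebibliography}{MRS26}

\bibitem[Adv23]{Adv23}
A. Adve, Density criteria for Fourier uniqueness phenomena in $\R^d$,
\texttt{arXiv:2306.07475}.

\bibitem[ACV24]{ACV24}
L. Alon, A. Cohen, C. Vinzant, Every real-rooted exponential polynomial is the restriction of a
Lee--Yang polynomial. J. Funct. Anal. \textbf{286} (2024), 110226.

\bibitem[AK26]{AK26}
L. Alon, M. Kummer, A characterization of uniformly discrete crystalline measures with unit
weights, \texttt{arXiv:2611.24286}.

\bibitem[AB77]{AB77}
W. O. Amrein, A. M. Berthier, On support properties of $L^p$-functions and their Fourier
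transforms. J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem[BP58]{BP58}
C. Bessaga, A. Pe{\l}czy\'nski, On bases and unconditional convergence of series in Banach
spaces. Studia Math. \textbf{17} (1958), 151--164.

\bibitem[Hoe63]{Hoe63}
W. Hoeffding, Probability inequalities for sums of bounded random variables.
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[Kol16]{Kol16}
M. N. Kolountzakis, Fourier pairs of discrete support with little structure.
J. Fourier Anal. Appl. \textbf{22} (2016), 1--5.

\bibitem[KNS23]{KNS23}
A. Kulikov, F. Nazarov, M. Sodin, Fourier uniqueness and non-uniqueness pairs,
\texttt{arXiv:2306.14013}.

\bibitem[KS20]{KS20}
P. Kurasov, P. Sarnak, Stable polynomials and crystalline measures.
J. Math. Phys. \textbf{61} (2020), 083501.

\bibitem[LO15]{LO15}
N. Lev, A. Olevskii, Quasicrystals and Poisson's summation formula.
Invent. Math. \textbf{200} (2015), 585--606.

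\bibitem[LO16]{LO16}
N. Lev, A. Olevskii, Quasicrystals with discrete support and spectrum.
Rev. Mat. Iberoam. \textbf{32} (2016), 1341--1352.

\bibitem[LO17]{LO17}
N. Lev, A. Olevskii, Fourier quasicrystals and discreteness of the diffraction spectrum.
Adv. Math. \textbf{315} (2017), 1--26.

\bibitem[MRS26]{MRS26}
J. Maz\'a\v{c}, C. Richard, N. Strungaru, On almost periodicity in crystalline measures,
\texttt{arXiv:2605.23884}.

\bibitem[Mey70]{Mey70}
Y. Meyer, Nombres de Pisot, nombres de Salem et analyse harmonique.
Lecture Notes in Mathematics \textbf{117}, Springer-Verlag, 1970.

\bibitem[Mey16]{Mey16}
Y. Meyer, Measures with locally finite support and spectrum.
Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 3152--3158.

\bibitem[OU20]{OU20}
A. Olevskii, A. Ulanovskii, Fourier quasicrystals with unit masses.
C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 1207--1211.

\bibitem[RV19]{RV19}
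D. Radchenko, M. Viazovska, Fourier interpolation on the real line.
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem[Wei26]{Wei26}
D. Wei, Fourier quasicrystals with positive integer masses are sections of Lee--Yang cycles,
\texttt{arXiv:2610.10652}.

\end{thebibliography}
\end{document}
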